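# A short proof of the one-commutator propagation estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Mandich proved two propagation estimates, one pointwise in time and one averaged, for Hamiltonians of class $C^{1,\mathrm u}(A)$ that satisfy a Mourre estimate. We derive both from the Heisenberg equation for the resolvent of $A$. Its real part gives the averaged estimate and its imaginary part gives the pointwise one. The proof needs no hypothesis on eigenvectors, and it establishes the averaged estimate in the class $C^1(A)$, where it was left open. An example shows that the pointwise estimate fails in that class.

## 1. Introduction

### Setting

Let $H$ and $A$ be self-adjoint operators on a separable complex Hilbert space. Write $E_I$ for the spectral projections of $H$ and $P_{\rm c}$ for the projection onto its continuous subspace. Put $R=(H+i)^{-1}$ and $\langle A\rangle=(1+A^2)^{1/2}$. Scalar products are linear in the second argument.

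One writes $H\in C^1(A)$ if $\tau\mapsto e^{-i\tau A}Re^{i\tau A}$ is strongly $C^1$, and $H\in C^{1,\mathrm u}(A)$ if it is $C^1$ in norm. Let $R'$ be its derivative at $0$.

We use the standard description of $C^1(A)$ [1, Proposition 5.1.2 and Theorem 6.2.10]. Namely, $H\in C^1(A)$ if and only if $R$ preserves $D(A)$ and $i(RA-AR)$ extends to a bounded operator, which is then $R'$. In that case $[H,iA]$ extends to a continuous form on $D(H)$, and
$$R'=-R\,[H,iA]\,R .$$

The *Mourre estimate* [6] holds on a bounded open interval $U$ if
$$E_U[H,iA]E_U\ge cE_U+K \tag{M}$$
for some $c>0$ and some compact self-adjoint $K$. The union of these intervals is the open set $\mu^A(H)$.

### Results

**Theorem 1.** *Let $H\in C^1(A)$ and let $I\subset\mu^A(H)$ be compact. For every $s>0$,*
$$\lim_{T\to\pm\infty}\ \sup_{\|\psi\|\le1}\ \frac1T\int_0^T\|\langle A\rangle^{-s}e^{-itH}P_{\rm c}E_I\psi\|^2\,dt=0. \tag{1}$$

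**Theorem 2.** *Let $H\in C^{1,\mathrm u}(A)$ and let $I\subset\mu^A(H)$ be compact. For every vector $\psi$ and every $s>0$,*
$$\lim_{t\to+\infty}\|\langle A\rangle^{-s}e^{-itH}P_{\rm c}E_I\psi\|=0. \tag{2}$$
*The same holds with $\langle A\rangle^{-s}$ replaced by any $H$-relatively compact operator $W$. The measure $\Omega\mapsto\langle\psi,P_{\rm c}E_{\Omega\cap I}\psi\rangle$ is Rajchman, that is, its Fourier transform vanishes at infinity.*

### Previous results

Under the stronger regularity $C^2(A)$ or $C^{1,1}(A)$, propagation estimates follow from the limiting absorption principle [6, 1]. That principle can fail in $C^{1,\mathrm u}(A)$ [1, Appendix 7.B]. The best previous versions of (1) and (2) at this regularity, and the only proofs I know, are those of Golénia and Mandich [3].

* **[3, Theorem 1.2]** is Theorem 2 under the extra hypothesis $\ker(H-\lambda)\subset D(A)$ for $\lambda\in I$. It is deduced from Richard's minimal escape velocity theorem [7], which continues work of Sigal and Soffer [9] and of Hunziker, Sigal and Soffer [5]. Eigenvalues are treated by a separate argument.

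* **[3, Theorem 1.3]** gives (1) for $s>1/2$ on some open interval around a point $\lambda\in\mu^A(H)$ with $\ker(H-\lambda)\subset D(A)$. It assumes $H=H_0+V$, where $H_0$ is semibounded, $e^{i\tau A}$ preserves its form domain $\mathcal H^1$, $H_0\in C^2(A;\mathcal H^1,\mathcal H^{-1})$, and $V\in C^{1,\mathrm u}(A;\mathcal H^1,\mathcal H^{-1})$ is form-compact. The proof transfers (M) to resolvents and compares $H$ with $H_0$. It then expands a weighted commutator by the Helffer–Sjöstrand formula and controls nine remainder operators.

Theorem 1 contains [3, Theorem 1.3]. Indeed, the hypotheses there give $H\in C^1(A;\mathcal H^1,\mathcal H^{-1})$. This implies $H\in C^1(A)$, because the $C^1$ property passes from the isomorphism $H+i:\mathcal H^1\to\mathcal H^{-1}$ to its inverse [1, Proposition 5.1.6]. Any bounded open interval around $\lambda$ with closure in $\mu^A(H)$ then works.

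Richard and Tiedra de Aldecoa [8] give a short commutator proof of the decay of matrix coefficients. It assumes that the time-averaged commutator converges strongly, which is not assumed here.

### What is new

The main contribution is the proof, which occupies Sections 2–4. It uses no minimal velocity theorem, almost analytic extension, commutator expansion, comparison operator or virial theorem.

It also removes hypotheses. Neither theorem needs a condition on eigenvectors. Estimate (1) needs neither semiboundedness nor a splitting of $H$, and it holds in $C^1(A)$, a case listed as open in [3, Table 2]. Section 5, which is independent of the proofs, shows that (2) does not extend to $C^1(A)$.

Several ideas are borrowed. Regularizing $A$ by its resolvent goes back to [6], and commutators with bounded functions of $A$ are central in [4]. Averaging such a commutator in time and removing the compact term by the RAGE theorem is the strategy of [3]. Moving cutoffs in $A$ come from [9, 5]. The average over scales in Section 3 is a form of the logarithmic cutoff trick, and Section 4 uses the classical domain-of-dependence argument for hyperbolic equations.

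## 2. The Heisenberg equation for the resolvent of $A$

Let $H\in C^1(A)$, assume (M) on $U$, and fix a compact interval $J\subset U$. For a unit vector $\psi\in\operatorname{Ran}E_J$, write
$$\psi_t=e^{-itH}\psi,\qquad \omega_t(Z)=\langle\psi_t,Z\psi_t\rangle .$$
For $0<\varepsilon\le1$ and $a\in\mathbb R$, put
$$G=(\varepsilon A-a-i)^{-1}=Y+iX,\qquad X=\frac1{1+(\varepsilon A-a)^2},\qquad Y=\frac{\varepsilon A-a}{1+(\varepsilon A-a)^2}.$$
Thus $\|G\|\le1$, $\|Y\|\le\frac12$ and $G^*G=X$.

The symbol $o(1)$ denotes a number or operator that is bounded for $0<\varepsilon\le1$ and tends to zero in norm as $\varepsilon\to0$, both **uniformly in $a$, $t$ and $\psi$**.

Choose a continuous real function $\theta$ with compact support in $U$ and $\theta=1$ on $J$. Set
$$\Theta=\theta(H),\qquad B=\Theta[H,iA]\Theta+c(1-\Theta^2),\qquad K_0=\Theta K\Theta,\qquad b=\|B\|.$$
The operator $B$ is bounded and self-adjoint, and (M) gives
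$$c+K_0\le B\le b. \tag{3}$$

**Lemma.** *One has*
$$\frac1\varepsilon\frac{d}{dt}\,\omega_t(G)=-\omega_t(GBG)+o(1). \tag{4}$$
*If $H\in C^{1,\mathrm u}(A)$, then also $[B,G]=o(1)$.*

*Proof.* The bounded operators $Z$ such that $\|[Z,e^{i\tau A}]\|\to0$ as $\tau\to0$ form a norm-closed $*$-algebra $\mathcal A$. Since $G=i\int_0^\infty e^{-\tau}e^{-i\tau(\varepsilon A-a)}\,d\tau$, dominated convergence gives
$$\|[Z,G]\|\le\int_0^\infty e^{-\tau}\,\|[Z,e^{-i\varepsilon\tau A}]\|\,d\tau=o(1)\qquad(Z\in\mathcal A). \tag{5}$$
We have $R\in\mathcal A$, because $\|[R,e^{i\tau A}]\|\le|\tau|\,\|R'\|$. By the Stone–Weierstrass theorem, $\mathcal A$ therefore contains $\Theta$ and $S=(H+i)\Theta$. Note that
$$SR=RS=\Theta,\qquad B=-SR'S+c(1-\Theta^2).$$

The resolvent identity gives $i[G,R]=\varepsilon\,GR'G$. Since $\Theta\psi_t=\psi_t$, it follows that
$$\frac d{dt}\omega_t(G)=i\,\omega_t(SG\Theta-\Theta GS)=i\,\omega_t(S[G,R]S)=\varepsilon\,\omega_t(SGR'GS).$$
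By (5), $SGR'GS=GSR'SG+o(1)$ and $(1-\Theta^2)G\psi_t=o(1)$. This proves (4).

If $H\in C^{1,\mathrm u}(A)$, then $\tau\mapsto e^{-i\tau A}R'e^{i\tau A}$ is norm continuous. Hence $R'\in\mathcal A$, so $B\in\mathcal A$ and (5) applies to $B$. ∎

The real and imaginary parts of (4) are
$$\varepsilon^{-1}\partial_t\,\omega_t(Y)=\omega_t(XBX-YBY)+o(1), \tag{6}$$
$$\varepsilon^{-1}\partial_t\,\omega_t(X)=-\omega_t(XBY+YBX)+o(1). \tag{7}$$

## 3. The real part: proof of Theorem 1

The compact set $I$ splits into finitely many Borel pieces, each contained in an interval $J$ as in Section 2. By the triangle inequality, it suffices to fix one such $J$ and to treat unit vectors $\psi\in\operatorname{Ran}(P_{\rm c}E_J)$. Suprema below are over these vectors. For either sign of $T$, the functional
$$\bar\omega_T(Z)=\frac1T\int_0^T\omega_t(Z)\,dt$$
is positive and satisfies $\bar\omega_T(1)=1$.

We first recall the RAGE theorem [2, Theorem 5.8], with its proof. It states that for compact $C$,
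$$\sup_\psi|\bar\omega_T(C)|\to0\qquad(T\to\pm\infty). \tag{8}$$
By approximation and polarization we may take $C=|u\rangle\langle u|$. Since $\psi=P_{\rm c}\psi$, we may also take $u=P_{\rm c}u$, so that the spectral measure $\mu_u$ has no atoms. The operator $C_T=\frac1T\int_0^Te^{itH}Ce^{-itH}dt$ then satisfies
$$|\bar\omega_T(C)|^2\le\operatorname{tr}C_T^2=\iint\Big|\frac1T\int_0^Te^{it(x-y)}dt\Big|^2d\mu_u(x)\,d\mu_u(y)\longrightarrow0$$
by dominated convergence. This proves (8).

Now take $a=0$ and write $X_\varepsilon,Y_\varepsilon$ for $X,Y$. Treating the spectral regions $|A|\le\varepsilon^{-1/2}$ and $|A|>\varepsilon^{-1/2}$ separately gives
$$\langle A\rangle^{-2s}\le X_\varepsilon^2+2\varepsilon+\varepsilon^s .$$
Insert this and (3) into (6), and average in time:
$$c\,\bar\omega_T(\langle A\rangle^{-2s})\le b\,\bar\omega_T(Y_\varepsilon^2)+r(\varepsilon)+\frac1{\varepsilon|T|}+|\bar\omega_T(X_\varepsilon K_0X_\varepsilon)|. \tag{9}$$
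Here $r(\varepsilon)\to0$ as $\varepsilon\to0$, and $r$ does not depend on $T$ or $\psi$. For fixed $\varepsilon$, the last two terms tend to zero uniformly in $\psi$ as $T\to\pm\infty$, by (8).

The remaining operator $Y_\varepsilon^2$ is concentrated where $|A|\approx1/\varepsilon$, so it is small on average over scales. Indeed, for real $x\ne0$, summing two geometric series gives
$$\sum_{k\in\mathbb Z}\frac{4^{-k}x^2}{(1+4^{-k}x^2)^2}\le\sum_{k\in\mathbb Z}\min\{4^{-k}x^2,\,4^kx^{-2}\}\le\frac83 .$$
Hence $\sum_{k=1}^nY_{2^{-k}}^2\le3$ for every $n$.

Average (9) over $\varepsilon=2^{-1},\dots,2^{-n}$ with $\psi$ and $T$ fixed. Then take the supremum over $\psi$ and let $T\to\pm\infty$:
$$c\,\limsup_{T\to\pm\infty}\ \sup_\psi\ \bar\omega_T(\langle A\rangle^{-2s})\le\frac{3b}n+\frac1n\sum_{k=1}^nr(2^{-k}).$$
The right side tends to zero as $n\to\infty$. ∎

## 4. The imaginary part: proof of Theorem 2

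**The case $K=0$.** Fix a unit vector $\psi\in\operatorname{Ran}E_J$. Define a density and a current by
$$\rho(t,a)=\omega_t(G^*G),\qquad j(t,a)=\omega_t(G^*BG).$$
Both are smooth in $(t,a)$, and (3) gives $c\rho\le j\le b\rho$.

By the Lemma, $B$ commutes with $G$, $G^*$, $X$ and $Y$ up to $o(1)$. Since $\partial_aG=G^2$,
$$\partial_aj=\omega_t(G^{*2}BG+G^*BG^2)=2\,\omega_t(XYB)+o(1).$$
Thus (7) is an approximate continuity equation:
$$\varepsilon^{-1}\partial_t\rho+\partial_aj=o(1). \tag{10}$$

Fix $N>0$. For large $T$, take $\varepsilon=2N/(cT)$ and consider the mass in a moving interval:
$$m(t)=\int_{a_-(t)}^{a_+(t)}\rho(t,a)\,da,\qquad a_-(t)=c\varepsilon t-N,\qquad a_+(t)=b\varepsilon t+N .$$
For $0\le t\le T$ this interval has length at most $2Nb/c$. So (10) gives
$$\varepsilon^{-1}m'(t)=(b\rho-j)(t,a_+(t))+(j-c\rho)(t,a_-(t))+o(1).$$
Both boundary terms are nonnegative, and $\varepsilon T$ is constant. Therefore $m(T)\ge m(0)+o(1)$.

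As $T\to\infty$, dominated convergence gives
$$m(0)\to\int_{-N}^N\frac{da}{1+a^2}=2\arctan N.$$
On the other hand, $a_-(T)=N$ and $N/\varepsilon=cT/2$, so
$$m(T)\le\int_N^\infty\rho(T,a)\,da=\omega_T\Big(\frac\pi2+\arctan(\varepsilon A-N)\Big)\le\pi-\frac\pi2\,\|\mathbf 1_{(-\infty,cT/2]}(A)\psi_T\|^2 .$$
Combining these bounds, we obtain
$$\frac\pi2\,\limsup_{T\to\infty}\|\mathbf 1_{(-\infty,cT/2]}(A)\psi_T\|^2\le\pi-2\arctan N .$$
The left side does not depend on $N$, so it is zero. Consequently
$$\|\langle A\rangle^{-s}\psi_T\|\le\|\mathbf 1_{(-\infty,cT/2]}(A)\psi_T\|+(cT/2)^{-s}\longrightarrow0 .$$

**The general case.** Suppose $\lambda\in I$ is not an eigenvalue. As an open interval $U'\ni\lambda$ shrinks to $\lambda$, we have $E_{U'}\to0$ strongly, hence $\|E_{U'}KE_{U'}\|\to0$. So (M) holds near $\lambda$ with $K=0$ and with $c/2$ in place of $c$.

The vectors $\phi$ such that $\|\langle A\rangle^{-s}e^{-itH}\phi\|\to0$ as $t\to+\infty$ form a closed subspace. By the first case and a finite covering, it contains $\operatorname{Ran}E_F$ for every compact $F\subset I$ that contains no eigenvalue.

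The eigenvalues form a countable set, which is null for the spectral measure of $\phi=P_{\rm c}E_I\psi$. By inner regularity of that measure, $\phi$ is a limit of such vectors $E_F\phi$. This proves (2).

**The remaining assertions.** Since $\langle A\rangle^{-s}$ has dense range, (2) implies that $e^{-itH}P_{\rm c}E_I\to0$ weakly. If $WR$ is compact, then
$$We^{-itH}P_{\rm c}E_I\psi=(WR)\,e^{-itH}P_{\rm c}E_I\,(H+i)E_I\psi\longrightarrow0$$
in norm. Finally, the Fourier transform of the measure in the theorem is $\langle\psi,e^{-itH}P_{\rm c}E_I\psi\rangle$. It tends to zero as $t\to+\infty$, and by complex conjugation also as $t\to-\infty$. ∎

## 5. The pointwise estimate fails in $C^1(A)$

The hypothesis $C^{1,\mathrm u}(A)$ was used only to obtain $[B,G]=o(1)$. It cannot be replaced by $C^1(A)$.

**Proposition.** *There are self-adjoint operators $H$ and $A$ such that $H\in C^1(A)$, $[H,iA]\ge\frac12$, $H$ has no eigenvalues, and (2) fails for $s=1$, some compact interval $I$ and some $\psi$.*

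*Proof.* On $L^2(\mathbb R;\ell^2(\mathbb N_0))$ let $H=-i\,d/dx$. Then $(e^{-itH}\psi)(x)=\psi(x-t)$ and $P_{\rm c}=1$. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2(\mathbb N_0)$. For $n\ge1$ put
$$t_n=4^n,\qquad g_n(x)=\tfrac12\max\{t_n/2-|x-t_n|,\,0\}.$$
The functions $g_n$ have disjoint supports. Let $\Lambda$ be the diagonal self-adjoint operator with $\Lambda e_0=0$ and $\Lambda e_n=\frac{15}{16}t_ne_n$. Let $A$ be the direct integral of the self-adjoint operators
$$A(x)=x-\Lambda+\sum_{n\ge1}g_n(x)\big(|e_0\rangle\langle e_n|+|e_n\rangle\langle e_0|\big).$$

Multiplication by the piecewise constant derivative $A'(x)$ is an operator $L$ with $\frac12\le L\le\frac32$. Hence translations preserve $D(A)$, and on this domain
$$e^{itH}A-Ae^{itH}=\int_0^te^{i\sigma H}Le^{i(t-\sigma)H}\,d\sigma .$$
Integrate against $e^{-t}dt$ over $(0,\infty)$ and use $\int_0^\infty e^{-t}e^{itH}dt=iR$. Since $A$ is closed, $R$ preserves $D(A)$ and $i(RA-AR)=-RLR$. Thus $H\in C^1(A)$ and $[H,iA]=L\ge\frac12$. In particular $\mu^A(H)=\mathbb R$.

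On the span of $e_0$ and $e_n$,
$$A(t_n)=t_n\begin{pmatrix}1&1/4\\1/4&1/16\end{pmatrix},$$
and this matrix annihilates $u_n=(e_0-4e_n)/\sqrt{17}$. The unit vectors $\phi_n=\mathbf 1_{[t_n,t_n+1]}u_n$ therefore satisfy $\|A\phi_n\|\le\frac32$, so $\|\langle A\rangle\phi_n\|\le2$. For $\psi=\mathbf 1_{[0,1]}e_0$ we get
$$\frac1{\sqrt{17}}=\langle\phi_n,e^{-it_nH}\psi\rangle\le2\,\|\langle A\rangle^{-1}e^{-it_nH}\psi\|\qquad(n\ge1).$$
Hence (2) fails for any compact interval $I$ large enough that $\|\psi-E_I\psi\|<1/(2\sqrt{17})$. ∎

The spectrum of $H$ in this example is absolutely continuous, so the example does not decide whether the Rajchman property holds throughout $C^1(A)$.
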